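\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Toda tau functions for the large BKP hierarchy]{Toda tau functions for the large BKP hierarchy: formulas at all times and classification of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large BKP tau function $\tau_n(\bt)$ is known to give two Toda tau functions on the locus $y=-x$, namely $\tau_n\tau_{n-1}$ and $\tau_n^2$. We strengthen this result in two directions. First, we express both Toda tau functions at arbitrary times $(x,y)$ by explicit series, bilinear in $\tau$, and prove that they solve the full modified Toda hierarchy. No nonvanishing assumption on $\tau$ is needed. Second, we prove that the two relations are the only local ones. If a product of integer powers of the $\tau^{\rm Toda}_{n+j}(\bt,-\bt)$ equals a nonconstant meromorphic function of finitely many shifts and derivatives of $\log\tau$, for a set of solutions $\tau$ that is not null, then this relation follows from a shift of one of the two. This answers, for local relations, a question of Guan, Wang, Rui and Cheng.
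\end{abstract}
\maketitle

\section{Introduction}

Tau functions of type B typically arise as square roots of tau functions of type A with half of the times frozen. The classical example is the pair formed by the small BKP and KP hierarchies \cite{DJKM}. This paper concerns the lattice version, in which the large BKP hierarchy is paired with the two-dimensional Toda hierarchy.

Write $\bt=(t_1,t_2,\dots)$, $\xi(\bt,z)=\sum_{k\ge1}t_kz^k$ and $[z]=(z,z^2/2,\dots)$, and let $\Res_z$ be the coefficient of $z^{-1}$. A tau function is a sequence of formal power series indexed by $n\in\Z$. We call it \emph{regular} if each member has a nonzero constant term. The {\bf large BKP hierarchy} \cite{JM,KL}, or B--Toda hierarchy \cite{KZ,PZ}, is
\begin{align}
&\Res_z\Big(z^{n-n'-2}e^{\xi(\bt-\bt',z)}\tau_{n-1}(\bt-[z^{-1}])\tau_{n'+1}(\bt'+[z^{-1}])\nonumber\\
&\qquad+z^{n'-n-2}e^{-\xi(\bt-\bt',z)}\tau_{n+1}(\bt+[z^{-1}])\tau_{n'-1}(\bt'-[z^{-1}])\Big)\nonumber\\
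&=\tfrac12\big(1-(-1)^{n+n'}\big)\tau_n(\bt)\tau_{n'}(\bt').\label{BKP}
\end{align}
The {\bf Toda hierarchy} \cite{UT}, whose tau function we denote by $T_n(x,y)$, is
\begin{align}
&\Res_z z^{n-n'}e^{\xi(x-x',z)}T_n(x-[z^{-1}],y)T_{n'}(x'+[z^{-1}],y')\nonumber\\
&=\Res_z z^{n'-n-2}e^{\xi(y-y',z)}T_{n+1}(x,y-[z^{-1}])T_{n'-1}(x',y'+[z^{-1}]).\label{Toda}
\end{align}
The {\bf modified Toda (mToda) hierarchy} \cite{RGYC} for a pair $(\tau_{0,n},\tau_{1,n})$ is
\begin{align}
&\Res_z\Big(z^{n-n'-1}e^{\xi(x-x',z)}\tau_{0,n}(x-[z^{-1}],y)\tau_{1,n'}(x'+[z^{-1}],y')\nonumber\\
&\qquad+z^{n'-n-2}e^{\xi(y-y',z)}\tau_{0,n+1}(x,y-[z^{-1}])\tau_{1,n'-1}(x',y'+[z^{-1}])\Big)\nonumber\\
&=\tau_{1,n}(x,y)\tau_{0,n'}(x',y').\label{mToda}
\end{align}

Two relations between \eqref{BKP} and \eqref{Toda} are known:
\begin{equation}
T_n(\bt,-\bt)=\tau_n(\bt)\tau_{n-1}(\bt),\qquad T_n(\bt,-\bt)=\tau_n(\bt)^2.\label{basic}
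\end{equation}
For the first see \cite{KZ,PZ}, and for the second \cite{ASM,LO}. Guan, Wang, Rui and Cheng \cite{GWRC} showed that they come from the two Miura transformations from mToda to Toda, and that the resulting pair satisfies \eqref{mToda} on $y=-x$, $y'=-x'$. Subsequent papers treat transformations of mToda tau functions \cite{GWZC}, dispersionless limits \cite{SZ}, and solutions of \eqref{BKP} coming from the Toda chain \cite{Z}. To our knowledge, the following two questions about \eqref{basic} have remained open.

The first is to express $T_n(x,y)$ through $\tau$ away from $y=-x$. Such formulas are available at points differing from this locus by one or two Miwa shifts $[z]$; see \cite[Theorem 2.2]{ASM}, \cite[Section 4]{PZ} and \cite{GWRC}. At general times, $T$ is described through evolution equations, or through auxiliary data such as a moment matrix \cite{ASM} or a group element \cite{LO}. For $m\ge0$ put
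\begin{align}
K_m(k,l)=\frac1{m!}\Res_{z_1}\!\cdots\Res_{z_m}&\prod_{i<j}(z_i-z_j)^2\prod_{i=1}^m z_i^{k-l}e^{\xi(x+y,z_i)}\nonumber\\
&\times\tau_k\Big(x-\sum_{i=1}^m[z_i^{-1}]\Big)\,\tau_l\Big(-y+\sum_{i=1}^m[z_i^{-1}]\Big),\label{K}
\end{align}
so that $K_0(k,l)=\tau_k(x)\tau_l(-y)$. Theorem \ref{thm:all} states that, for every solution of \eqref{BKP}, the series
\begin{equation}
\begin{aligned}
\tau_{0,n}(x,y)&=\sum_{m\ge0}(-1)^mK_m(n-1-m,n+m),\\
\tau_{1,n}(x,y)&=\sum_{m\ge0}K_m(n-m,n+m)
\end{aligned}\label{series}
\end{equation}
solve \eqref{Toda} and \eqref{mToda} at all times. On $y=-x$ only the terms $m=0$ survive, and they give \eqref{basic}. The proof uses the familiar idea of recombining two copies of the fermions \cite{DJKM,LO}, which also underlies the bilinear expansions of Harnad and Orlov for the small BKP hierarchy \cite{HO}. The additional step here is to realize the recombination by an element of $SL_2$ and then to replace that element by a unipotent one.

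The second question is whether the list \eqref{basic} is complete. In the last section of \cite{GWRC} further relations are expected, and the relation
\begin{equation}
T_n(\bt,-\bt)\,T_{n-1}(\bt,-\bt)={\rm const}\cdot\tau_n(\bt)^4\label{four}
\end{equation}
is proposed by composing Miura and anti--Miura transformations. We consider all relations
\[
\prod_jT_{n+j}(\bt,-\bt)^{b_j}={\rm const}\cdot\Phi(n),
\]
where $\Phi$ is a nonconstant meromorphic function of finitely many shifts and derivatives of $\log\tau$. Theorem \ref{thm:class} shows that such a relation either follows from a shift of one of the relations \eqref{basic}, or fails for almost every $\tau$. In particular, \eqref{four} fails for almost every $\tau$.

Section \ref{sec:all} proves the formulas \eqref{series}, Section \ref{sec:class} contains the classification, and Section \ref{sec:concl} discusses the scope of the results.

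\section{From large BKP tau function to Toda tau functions at all times}\label{sec:all}

We first rewrite \eqref{BKP} as an eigenvalue condition for an action of $\mathfrak{sl}_2$. A rotation then turns it into \eqref{Toda} and \eqref{mToda}, and a Gauss decomposition makes the result explicit.

\subsection{From the bilinear equation to an $SL_2$ rotation}

Let $\mathcal B=\prod_{n\in\Z}\C[[\bt]]q^n$, and identify a sequence $(\tau_n)$ with $\tau=\sum_n\tau_nq^n$. The exponent of $q$ is called the charge. The vertex operators
\[
\psi^\pm(z)\big(f(\bt)q^n\big)=z^{\pm n}e^{\pm\xi(\bt,z)}f(\bt\mp[z^{-1}])q^{n\pm1}
\]
have expansions $\psi^+(z)=\sum_j\psi_jz^j$ and $\psi^-(z)=\sum_j\psi_j^*z^{-j-1}$, with $j\in\Z$. By the boson--fermion correspondence \cite{JM,KL},
\[
\{\psi_i,\psi_j\}=\{\psi_i^*,\psi_j^*\}=0,\qquad\{\psi_i,\psi_j^*\}=\delta_{ij}.
\]
For a multi-index $I=(i_1,i_2,\dots)$ call $|I|=\sum_kki_k$ its weight, and give $\bt^Iq^n$ the degree $|I|+n^2/2$. Then $\psi_j$ and $\psi_j^*$ have degrees $j+\frac12$ and $-j-\frac12$. Tensor products are ordinary ones, without signs, completed with respect to the degree. Their homogeneous subspaces are finite dimensional, so operators of degree zero can be exponentiated.

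Let $P$ multiply $\C[[\bt]]q^n$ by $(-1)^n$, and let $P_i$ be $P$ acting on the $i$-th tensor factor. On $\mathcal B\otimes\mathcal B$ define the degree zero operators
\[
S^+=\sum_j\psi_j\otimes\psi_j^*,\qquad S^-=\sum_j\psi_j^*\otimes\psi_j,\qquad S=S^++S^-,
\]
and let $H$ be the first charge minus the second. Since $S^\pm=\Res_z\psi^\pm(z)\otimes\psi^\mp(z)$, equation \eqref{BKP} reads
\begin{equation}
S(\tau\otimes\tau)=\tfrac12(1-P_1P_2)(\tau\otimes\tau).\label{opBKP}
\end{equation}
The anticommutation relations give
\[
[H,S^\pm]=\pm2S^\pm,\qquad[S^+,S^-]=\sum_j\big(\psi_j\psi_j^*\otimes1-1\otimes\psi_j\psi_j^*\big)=H.
\]
This is the $\mathfrak{sl}_2$ of zero modes in the vertex operator construction of \cite{FK}. It integrates to an action of $SL_2(\C)$ on every homogeneous subspace. Put
\[
R=\exp\big(\tfrac\pi4(S^--S^+)\big),
\]
and write $[w]_h$ for the component of $w\in\mathcal B\otimes\mathcal B$ on which $H=h$.

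\begin{lemma}\label{lem:gauss}
If $Sw=\epsilon w$ with $\epsilon\in\{0,1\}$, then $Rw=2^{\epsilon/2}\,[e^{-S^+}w]_{-\epsilon}$.
\end{lemma}
\begin{proof}
In the two-dimensional representation,
\[
R=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}
=\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}2^{-1/2}&0\\0&2^{1/2}\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}.
\]
Hence $RSR^{-1}=-H$ and $R=e^{S^-}2^{-H/2}e^{-S^+}$ in every finite dimensional representation. The first identity gives $HRw=-\epsilon Rw$. As $S^-$ lowers $H$, the second gives
\[
Rw=[e^{-S^-}Rw]_{-\epsilon}=[2^{-H/2}e^{-S^+}w]_{-\epsilon}.\qedhere
\]
\end{proof}

Write $\chi_j=\psi_j\otimes1$, $\chi_j^*=\psi_j^*\otimes1$, $\omega_j=1\otimes\psi_j$ and $\omega_j^*=1\otimes\psi_j^*$. On $(\mathcal B\otimes\mathcal B)^{\otimes2}$ define
\[
\Omega=\sum_j\big(\chi_j\otimes\chi_j^*-\omega_j^*\otimes\omega_j\big).
\]

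\begin{proposition}\label{prop:master}
If $\tau$ satisfies \eqref{opBKP} and $\Theta=R(\tau\otimes\tau)$, then
\begin{equation}
\Omega(\Theta\otimes\Theta)=-\tfrac14\,(P_1+P_2)\Theta\otimes(P_1-P_2)\Theta.\label{master}
\end{equation}
\end{proposition}
\begin{proof}
For $Y=S^--S^+$ we have the anticommutators
\[
\{Y,\chi_j\}=\omega_j,\quad\{Y,\omega_j\}=-\chi_j,\quad\{Y,\chi_j^*\}=-\omega_j^*,\quad\{Y,\omega_j^*\}=\chi_j^*.
\]
The derivative of $e^{sY}\chi e^{sY}$ in $s$ is $e^{sY}\{Y,\chi\}e^{sY}$. Solving the resulting linear equations up to $s=\pi/4$, we find
\begin{align*}
R\chi_jR&=(\chi_j+\omega_j)/\sqrt2,&R\omega_jR&=(\omega_j-\chi_j)/\sqrt2,\\
R\chi_j^*R&=(\chi_j^*-\omega_j^*)/\sqrt2,&R\omega_j^*R&=(\chi_j^*+\omega_j^*)/\sqrt2.
\end{align*}
Let $S_{ik}$ be $S$ acting on the factors $i,k$ of $\mathcal B^{\otimes4}$. Then
\begin{align*}
(R\otimes R)\,\Omega\,(R\otimes R)
&=\tfrac12\sum_j\Big((\chi_j+\omega_j)\otimes(\chi_j^*-\omega_j^*)+(\chi_j^*+\omega_j^*)\otimes(\chi_j-\omega_j)\Big)\\
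&=\tfrac12\big(S_{13}-S_{14}+S_{23}-S_{24}\big).
\end{align*}
By \eqref{opBKP}, $S_{ik}\tau^{\otimes4}=\frac12(1-P_iP_k)\tau^{\otimes4}$. Therefore
\[
(R\otimes R)\,\Omega(\Theta\otimes\Theta)=-\tfrac14(P_1+P_2)(P_3-P_4)\tau^{\otimes4}.
\]
Both $P_1$ and $P_2$ anticommute with $Y$, so $R^{-1}P_i=P_iR$ for $i=1,2$. Applying $R^{-1}\otimes R^{-1}$ gives \eqref{master}.
\end{proof}

\subsection{From the rotation to explicit tau functions}

In $\mathcal B\otimes\mathcal B$ we denote the variables of the first factor by $(x,q_1)$ and those of the second by $(-y,q_2)$.

\begin{lemma}\label{lem:K}
For $m\ge0$,
\[
\frac{(S^+)^m}{m!}\big(\tau_kq^k\otimes\tau_lq^l\big)=K_m(k,l)\,q_1^{k+m}q_2^{l-m}.
\]
Moreover, $K_m(k,l)$ contains only terms of weight at least $m(l-k-m)$ in $x+y$.
\end{lemma}
\begin{proof}
Since $e^{-\xi([z^{-1}],w)}=1-w/z$, we have
\[
\psi^\pm(z_1)\cdots\psi^\pm(z_m)(fq^n)=\prod_{i<j}(z_i-z_j)\prod_iz_i^{\pm n}e^{\pm\xi(\bt,z_i)}\,f\Big(\bt\mp\sum_i[z_i^{-1}]\Big)q^{n\pm m}.
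\]
This gives the first assertion. The residue in \eqref{K} selects total degree $-m$ in the $z_i$. The rational factor has degree $m(m-1)+m(k-l)$, and the tau functions contribute nonpositive degrees. So the exponentials must contribute degree at least $m(l-k-m)$, and this degree equals their weight in $x+y$.
\end{proof}

Thus the $m$-th terms of $\tau_{0,n}$ and $\tau_{1,n}$ in \eqref{series} have weights at least $m(m+1)$ and $m^2$ in $x+y$. In particular, both sums are well defined formal power series.

\begin{theorem}\label{thm:all}
Let $\tau$ be any solution of \eqref{BKP}, and define $\tau_{0,n}$, $\tau_{1,n}$ by \eqref{series}. Then each of them satisfies the Toda equation \eqref{Toda}, and the pair satisfies the mToda equation \eqref{mToda}, for all $x,y,x',y'$. Furthermore,
\[
\tau_{0,n}(\bt,-\bt)=\tau_n(\bt)\tau_{n-1}(\bt),\qquad\tau_{1,n}(\bt,-\bt)=\tau_n(\bt)^2.
\]
\end{theorem}
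\begin{proof}
The last assertion follows from the weight estimates just given.

Put $\hat\tau_n=\tau_n$ for even $n$ and $\hat\tau_n=\sqrt{-1}\,\tau_n$ for odd $n$. For fixed $n,n'$, all nonzero terms of \eqref{BKP} contain the same number of factors with odd index. Hence $\hat\tau$ is again a solution. Write $\hat\tau\otimes\hat\tau=w_{\rm ev}+w_{\rm odd}$ according to the parity of the total charge:
\[
w_{\rm ev}=\sum_{k+l\ \rm even}(-1)^k\tau_kq^k\otimes\tau_lq^l,\qquad
w_{\rm odd}=\sqrt{-1}\sum_{k+l\ \rm odd}\tau_kq^k\otimes\tau_lq^l.
\]
As $S$ preserves the total charge, \eqref{opBKP} gives $Sw_{\rm ev}=0$ and $Sw_{\rm odd}=w_{\rm odd}$. By Lemmas \ref{lem:gauss} and \ref{lem:K}, $R(\hat\tau\otimes\hat\tau)=\Theta_1+\Theta_0$, where
\[
\Theta_1=\sum_n(-1)^n\tau_{1,n}\,q_1^nq_2^n,\qquad\Theta_0=\sqrt2\,\sqrt{-1}\sum_n\tau_{0,n}\,q_1^{n-1}q_2^n.
\]
The right side of \eqref{master} is $-P_1\Theta_1\otimes P_1\Theta_0$. The operator $\Omega$ raises $H$ by one in the first copy of $\mathcal B\otimes\mathcal B$ and lowers it by one in the second. Separating these eigenvalues in \eqref{master}, we obtain
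\begin{gather}
\Omega(\Theta_0\otimes\Theta_0)=0,\qquad\Omega(\Theta_1\otimes\Theta_1)=0,\label{sep1}\\
\Omega(\Theta_0\otimes\Theta_1)=-P_1\Theta_1\otimes P_1\Theta_0.\label{sep2}
\end{gather}
In terms of functions, $\Omega$ sends $f(x,y)q_1^kq_2^l\otimes\tilde f(x',y')q_1^{k'}q_2^{l'}$ to
\begin{align*}
&\Res_zz^{k-k'}e^{\xi(x-x',z)}f(x-[z^{-1}],y)\tilde f(x'+[z^{-1}],y')\;q_1^{k+1}q_2^l\otimes q_1^{k'-1}q_2^{l'}\\
&-\Res_zz^{l'-l}e^{\xi(y-y',z)}f(x,y-[z^{-1}])\tilde f(x',y'+[z^{-1}])\;q_1^kq_2^{l-1}\otimes q_1^{k'}q_2^{l'+1}.
\end{align*}
So \eqref{sep1} is \eqref{Toda} for $\tau_{0,n}$ and for $(-1)^n\tau_{1,n}$, and the sign $(-1)^n$ cancels from \eqref{Toda}. The coefficient of $q_1^nq_2^n\otimes q_1^{n'-1}q_2^{n'}$ in \eqref{sep2} is \eqref{mToda} multiplied by $(-1)^{n'}\sqrt2\,\sqrt{-1}$.
\end{proof}

We shall repeatedly use the rule
\begin{equation}
\Res_z\frac{z^{-1}G(z^{-1})}{1-\alpha z}=G(\alpha),\label{rule}
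\end{equation}
valid for a power series $G$ and a formal parameter $\alpha$.

\begin{corollary}\label{cor:miwa}
For $x=\bt+[\alpha]-[\beta]$,
\begin{align*}
\tau_{0,n}(x,-\bt)&=\tau_{n-1}(x)\tau_n(\bt)-\alpha(\alpha-\beta)\tau_{n-2}(\bt-[\beta])\tau_{n+1}(\bt+[\alpha]),\\
\tau_{1,n}(x,-\bt)&=\tau_n(x)\tau_n(\bt)+(\alpha-\beta)\tau_{n-1}(\bt-[\beta])\tau_{n+1}(\bt+[\alpha]).
\end{align*}
\end{corollary}
\begin{proof}
Here $e^{\xi(x+y,z)}=(1-\beta z)/(1-\alpha z)$. Apart from the denominators $1-\alpha z_i$, the integrands in \eqref{series} contain only negative powers of each $z_i$. By \eqref{rule}, every $z_i$ is evaluated at $\alpha^{-1}$. The terms with $m\ge2$ then vanish because of the factor $\prod_{i<j}(z_i-z_j)^2$, and $m=0,1$ give the stated terms.
\end{proof}

\begin{remark}
When $\tau_n=0$ for odd $n$, the second formula has the form found in \cite[Theorem 2.2]{ASM}. For regular $\tau$, the case $\alpha=0$ gives the ratios
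\[
\frac{T_n(\bt-[z^{-1}],-\bt)}{T_n(\bt,-\bt)},\qquad\frac{T_{n+1}(\bt,-\bt-[z])}{T_n(\bt,-\bt)}
\]
for $T_n=\tau_{0,n}$ and $T_n=\tau_{1,n}$. They agree with those produced by the first and second Miura transformations in \cite[Section 3.3]{GWRC}. These ratios at $\bt=0$ are the initial data of the Sato equations, so they determine $T$ up to a constant. Thus \eqref{series} gives exactly the two Toda tau functions of \cite{GWRC}.
\end{remark}

\noindent{\bf Example.} The element $\tau=1+q^2$ solves \eqref{opBKP}, since the only nonzero contributions, $S^+(1\otimes q^2)$ and $S^-(q^2\otimes1)$, cancel. Formula \eqref{series} gives
\[
\tau_{1,0}=1,\qquad\tau_{1,1}=x_1+y_1,\qquad\tau_{1,2}=1,
\]
and $\tau_{1,n}=0$ otherwise. The middle function vanishes on $y=-x$, so it cannot be seen in \eqref{basic}.

\section{Classification of the relations between large BKP and Toda tau functions}\label{sec:class}

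The classification needs two ingredients: free coordinates on the set of large BKP solutions, and a closed equation for $T_n(\bt,-\bt)$. In this section all tau functions are regular. We write $\pa_k=\pa_{t_k}$, $\Lambda$ for the shift $n\mapsto n+1$, and $\Delta=\Lambda-1$. The value of $n$ is called the site.

\subsection{Initial data of the large BKP hierarchy}

Define differential operators $\pi_k$ by $f(\bt-[\alpha])=\sum_{k\ge0}\alpha^k\pi_kf$. They generate $\C[\pa_1,\pa_2,\dots]$, and $\pa_1=-\pi_1$, $\pa_2=\pi_1^2-2\pi_2$. Choose logarithms and put
\[
g(n)=\log\tau_n,\qquad v_k(n)=\pi_kg(n)\quad(k\ge0),\qquad u(n)=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.
\]
Thus $v_0=g$, and $u$ is an entire function of shifts of $v_0$. Give $v_k$ the weight $k$ for $k\ge1$, and $u$ the weight $1$.

\begin{lemma}\label{lem:jets}
For $I\neq0$, $\pa^Ig$ is a homogeneous polynomial of weight $|I|$ in shifts of $u,v_1,v_2,\dots$, and this polynomial is the same for all solutions. Modulo monomials with at least two factors,
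\begin{align*}
\pa_1v_0&\equiv-v_1,&\pa_1^2v_0&\equiv-\Delta v_2,&\pa_2v_0&\equiv-(\Lambda+1)v_2,\\
\pa_1v_k&\equiv\Delta v_{k+1},&\pa_1^2v_k&\equiv\Delta^2v_{k+2},&\pa_2v_k&\equiv(\Lambda+1)\Delta v_{k+2}\qquad(k\ge1).
\end{align*}
Moreover, with $X=\Delta\pa_1g=-\Delta v_1$,
\begin{equation}
\Delta\pa_2g-(\Lambda+1)\pa_1^2g=X^2-2u\cdot\Lambda u.\label{first}
\end{equation}
\end{lemma}
\begin{proof}
Let a superscript $\alpha$ denote the shift $\bt\mapsto\bt-[\alpha]$. In \eqref{BKP} take $n'=n+1$ and replace $(\bt,\bt')$ by $(\bt-[\alpha]-[\beta],\bt)$. By \eqref{rule} we get the four-term identity of \cite{PZ},
\begin{equation}
\tau_n^{\alpha\beta}\tau_{n+1}=\frac{\alpha\tau_n^\alpha\tau_{n+1}^\beta-\beta\tau_n^\beta\tau_{n+1}^\alpha}{\alpha-\beta}+\alpha\beta\,\tau_{n-1}^{\alpha\beta}\tau_{n+2}.\label{fay}
\end{equation}
Put $V(\alpha)=\sum_{k\ge1}v_k\alpha^k$ and $W=\sum_{k,l\ge1}\alpha^k\beta^l\pi_k\pi_lg$. Dividing \eqref{fay} by $\tau_n\tau_{n+1}e^{V(\alpha)+V(\beta)}$ gives
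\[
e^W=\frac{\alpha e^{\Delta V(\beta)}-\beta e^{\Delta V(\alpha)}}{\alpha-\beta}
+\alpha\beta\,u\cdot\Lambda u\cdot\Lambda^{-1}\big(e^{W-\Delta V(\alpha)-\Delta V(\beta)}\big).
\]
For $k,l\ge1$, the coefficient of $\alpha^k\beta^l$ in the fraction is minus the coefficient of $\alpha^{k+l}$ in $e^{\Delta V(\alpha)}$. The case $k=l=1$ is \eqref{first}. By induction on $k+l$,
\begin{equation}
\pi_k\pi_lg=-\Delta v_{k+l}+r_{kl},\label{pipi}
\end{equation}
where $r_{kl}$ is homogeneous of weight $k+l$ and has no linear part.

We claim that $\pi_{k_1}\cdots\pi_{k_s}g$, with all $k_i\ge1$, is homogeneous of weight $k=\sum_ik_i$ with linear part $(-\Delta)^{s-1}v_k$. Use induction on $k$, and for fixed $k$ on $s$. The case $s=1$ is trivial. For $s\ge2$, apply $\pi_{k_3}\cdots\pi_{k_s}$ to \eqref{pipi} for the pair $k_1,k_2$. The first term is covered by the induction on $s$. By the Leibniz rule, the second is a sum of products of at least two factors, of total weight $k$. Each factor is a shift of $u$ or of a derivative of $g$ of weight less than $k$. This proves the claim, and the congruences are special cases of it.
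\end{proof}

\begin{lemma}\label{lem:free}
The values of $v_k(n)$ at $\bt=0$, for $k\ge0$ and $n\in\Z$, can be prescribed arbitrarily, and they determine $\tau$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:jets}. For existence, let $\mathsf G(\tau)_{nj}$ be the constant term of the coefficient of $q^{n+1}$ in $\psi_j\tau$. Then
\[
\sum_j\mathsf G(\tau)_{nj}z^j=z^n\tau_n(-[z^{-1}])=z^n\exp\sum_{k\ge0}v_k(n)\big|_{\bt=0}\,z^{-k}.
\]
So we must realize every lower triangular matrix with nonzero diagonal entries as $\mathsf G(\tau)$.

Start from the solution $\tau_n=\exp(\frac12\sum_kkt_k^2)$ of \cite[Section 4]{PZ}. For nonzero numbers $d_j$, consider the operator that fixes $1\in\mathcal B$ and conjugates $\psi_j,\psi_j^*$ into $d_j\psi_j,d_j^{-1}\psi_j^*$. It preserves degree, charge and \eqref{opBKP}. Since $\psi_nq^n=q^{n+1}$, it multiplies $\tau_{n+1}(0)/\tau_n(0)$ by $d_n$. Together with a scalar factor, this produces any diagonal.

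Next let $J$ be a strictly lower triangular matrix and put $\hat J=\sum_{i>j}J_{ij}\psi_i\psi_j^*$. This operator preserves the charge and raises the degree. Hence $e^{\pm\hat J}$ act on $\mathcal B$ without changing constant terms. We have
\[
[\hat J,\psi_j]=\sum_iJ_{ij}\psi_i,\qquad[\hat J,\psi_i^*]=-\sum_jJ_{ij}\psi_j^*.
\]
Thus $\hat J\otimes1+1\otimes\hat J$ commutes with $S^\pm$, so $e^{-\hat J}\tau$ is a solution, and $\mathsf G(e^{-\hat J}\tau)=\mathsf G(\tau)e^J$. Every lower unitriangular matrix has the form $e^J$, which completes the proof.
\end{proof}

We use these initial values, still denoted by $v_k(n)$, as coordinates. The words \emph{null} and \emph{almost every} refer to the product of standard Gaussian measures on them.

\subsection{A closed equation for the Toda tau function on $y=-x$}

For a sequence $f(n)$ of power series in $\bt$, define
\begin{align}
h&=\Delta\pa_1f,\qquad U=\exp(\Lambda^{-1}\Delta^2f),\qquad\sigma=\pa_1^2f-2U,\nonumber\\
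Q&=2\Delta\pa_2f-2(\Lambda+1)\sigma-h^2,\label{Q}\\
N&=\tfrac23\Delta\pa_3f-\tfrac13(2\Lambda+1)(\pa_1^3f-3\pa_1U)-\pa_1\pa_2f\nonumber\\
&\qquad+U\cdot(1+\Lambda^{-1})h-h\cdot\Lambda\sigma-\tfrac16h^3-\tfrac12hQ,\label{N}\\
M&=N-\tfrac12\pa_1Q.\label{M}
\end{align}
Only derivatives of weight at most $3$ occur here.

\begin{proposition}\label{prop:closed}
If $T$ is a regular Toda tau function and $f(n)=\log T_n(\bt,-\bt)$, then
\begin{equation}
N(n)^2Q(n+1)-M(n+1)^2Q(n)=0\qquad(n\in\Z).\label{closed}
\end{equation}
\end{proposition}
\begin{proof}
Put $\bar x=-y$, and for the moment let $f(n)=\log T_n(x,-\bar x)$. Superscripts now denote shifts of $x$. In \eqref{Toda} first take $n'=n+1$, $x'=x-[\alpha]-[\beta]$, $y'=y$. Then take $n'=n$, $x'=x-[\alpha]$, $y'=y-[\beta]$ and extract the coefficient of $\beta$. This gives the standard identities
\[
T_n^{\alpha\beta}T_{n+1}=\frac{\alpha T_n^\alpha T_{n+1}^\beta-\beta T_n^\beta T_{n+1}^\alpha}{\alpha-\beta},\qquad
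-\pa_{\bar x_1}\log\frac{T_n^\alpha}{T_n}=\alpha\,\frac{T_{n+1}T_{n-1}^\alpha}{T_nT_n^\alpha}.
\]
Set $p=\Delta f_{x_1}$ and $A=f_{x_1x_1}$. The coefficients of $\alpha\beta$, $\alpha^2\beta$ in the first identity and of $\alpha$, $\alpha^2$ in the second yield
\begin{gather}
\Delta f_{x_2}=(\Lambda+1)A+p^2,\label{T2}\\
\Delta f_{x_3}=(\Lambda+\tfrac12)f_{x_1x_1x_1}+\tfrac32f_{x_1x_2}+3p\cdot\Lambda A+p^3,\label{T3}\\
f_{x_1\bar x_1}=U,\qquad f_{x_2\bar x_1}=U\cdot(1+\Lambda^{-1})p,\label{Tmix}
\end{gather}
where \eqref{T2} has been used to simplify \eqref{T3}. Equation \eqref{Toda} is invariant under $T_n(x,y)\mapsto T_n(-y,-x)$. So the same equations hold with $x$ and $\bar x$ interchanged, for $\bar p=\Delta f_{\bar x_1}$ and $\bar A=f_{\bar x_1\bar x_1}$.

Now restrict to $x=\bar x=\bt$, where $\pa_k=\pa_{x_k}+\pa_{\bar x_k}$. Then $p+\bar p=h$, and \eqref{Tmix} gives
\begin{gather*}
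A+\bar A=\sigma,\qquad f_{x_1x_1x_1}+f_{\bar x_1\bar x_1\bar x_1}=\pa_1^3f-3\pa_1U,\\
f_{x_1x_2}+f_{\bar x_1\bar x_2}=\pa_1\pa_2f-U\cdot(1+\Lambda^{-1})h.
\end{gather*}
Put $\delta=p-\bar p$ and $\gamma=A-\bar A$, so that $\pa_1\delta=\Delta\gamma$. Adding \eqref{T2} to its barred version gives $\delta^2=Q$. We add \eqref{T3} to its barred version and use
\[
p\cdot\Lambda A+\bar p\cdot\Lambda\bar A=\tfrac12(h\cdot\Lambda\sigma+\delta\cdot\Lambda\gamma),\qquad p^3+\bar p^3=\tfrac14(h^3+3h\delta^2).
\]
The result is $\delta\cdot\Lambda\gamma=N$. Hence $\delta\gamma=N-\delta\,\pa_1\delta=M$. Both products in \eqref{closed} therefore equal $\delta(n)^2\delta(n+1)^2\gamma(n+1)^2$.
\end{proof}

\subsection{Completeness of the two basic relations}

A \emph{local function} $\Phi(n)$ is a quotient of two entire functions of finitely many $\pa^Ig(n+i)$, neither of which vanishes on all solutions. It has no explicit dependence on $n$ or $\bt$. This class contains all nonzero rational functions of the $\tau_{n+i}$ and their derivatives, and all products of complex powers of the $\tau_{n+i}$. By Lemmas \ref{lem:jets} and \ref{lem:free}, $\Phi(n)$ is a meromorphic function of finitely many independent variables $v_k(n+i)$. We identify local functions that agree on solutions.

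Let $b(\Lambda)=\sum_jb_j\Lambda^j$ be a nonzero Laurent polynomial with integer coefficients. We say that $\tau$ \emph{admits the relation} $(b,\Phi)$ if the numerator and denominator of every $\Phi(n)$ are nonzero at $\bt=0$, and there exist a regular Toda tau function $T$ and a constant $C\ne0$ with
\begin{equation}
\prod_jT_{n+j}(\bt,-\bt)^{b_j}=C\,\Phi(n)\qquad(n\in\Z).\label{rel}
\end{equation}
Nothing is assumed about the way in which $T$ and $C$ depend on $\tau$.

\begin{theorem}\label{thm:class}
Let $\Phi$ be a nonconstant local function. If
\begin{equation}
\Phi(n)={\rm const}\cdot\prod_j\big(\tau_{n+i+j}\,\tau_{n+i+j-\epsilon}\big)^{b_j}\quad\text{for some } i\in\Z,\ \epsilon\in\{0,1\},\label{form}
\end{equation}
then \eqref{rel} has a solution $T$ for every regular large BKP tau function. Otherwise, the tau functions admitting the relation $(b,\Phi)$ form a null set.
\end{theorem}

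\begin{proof}
The first assertion follows from Theorem \ref{thm:all}. Suppose that $\Phi$ is not of the form \eqref{form}. Put $F=\log\Phi$, let $K\ge0$ be the largest index such that $\Phi$ depends on a shift of $v_K$, and define
\[
\mathcal A=\sum_i\frac{\pa F(n)}{\pa v_K(n+i)}\Lambda^i\ne0.
\]
If $[\Lambda,\mathcal A]=0$, the coefficients of $\mathcal A$ are shift invariant functions of finitely many variables, hence constants. We then write $\mathcal A=a(\Lambda)$.

Shifting $n$ in $T$ and in \eqref{rel} replaces $b$ and $\Phi$ by arbitrary shifts. So we may assume that $b$ is a polynomial of degree $d$ in $\Lambda^{-1}$ with $b_0\neq0$, and that one of the following cases occurs.
\begin{itemize}
\item[(A)] $[\Lambda,\mathcal A]\neq0$.
\item[(B)] $K\ge1$ and $F=a(\Lambda)v_K+G$, where $G$ depends only on shifts of $v_0,\dots,v_{K-1}$.
\item[(C)] $F=a(\Lambda)g+{\rm const}$, where the series $c=a/b=\sum_{i\ge0}c_i\Lambda^{-i}$ has $c_0\ne0$ and is different from $2$ and from $1+\Lambda^{-1}$.
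\end{itemize}

\smallskip
\noindent{\bf Step 1: reduction to finitely many unknowns.}
Suppose that \eqref{rel} holds, and let $f(n)=\log T_n(\bt,-\bt)$. For suitable branches of the $F(n)$ we have $b(\Lambda)f=F+\log C$. Expand $1/b=\sum_{i\ge0}e_i\Lambda^{-i}$ and write
\begin{equation}
f(n)=\sum_{i=0}^ne_iF(n-i)+\theta(n),\qquad n\ge0.\label{solve}
\end{equation}
Then $b(\Lambda)\theta(n)=\log C$ for $n\ge d$. There are seven multi-indices with $|I|\le3$. Hence all values $\pa^I\theta(n)|_{\bt=0}$ with $|I|\le3$ are linear functions of one vector $\kappa\in\C^{7d+1}$, consisting of $\log C$ and the values for $0\le n<d$.

We shall use \eqref{solve} only on a finite range of $n$, fixed in Step 3, so only finitely many coordinates occur. The set where the numerators and denominators of these $\Phi(n)$ are nonzero is a countable union of polydiscs. On each polydisc there are countably many choices of branches of the $F(n)$. It therefore suffices to treat one polydisc $D$ with one such choice.

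Substitute \eqref{solve} into the left side of \eqref{closed}, compute the derivatives by Lemma \ref{lem:jets}, and set $\bt=0$. This defines holomorphic functions $E_n$, $n\ge1$, on $\C^{7d+1}\times D$. They are polynomial in the $v_k$ with $k>K$. By Proposition \ref{prop:closed}, if $\tau$ admits the relation, then all $E_n$ vanish at its initial data for some $\kappa$.

Choose $r$ so that $\pa^IF(n)$ and $\pa^Ig(n)$, for $|I|\le3$, involve only sites within distance $r$ of $n$. Then $E_n$ and $E_{n+1}$ involve only sites up to $n+r+4$. Fix $\rho>r+2$. In case (C), take $\rho$ so large that $c_0+\dots+c_\rho\Lambda^{-\rho}$ is neither $2$ nor $1+\Lambda^{-1}$.

\smallskip
\noindent{\bf Step 2: each block of sites imposes a condition.}
\emph{Let $n>\rho+r+1$. Fix $\kappa$ and all coordinates at sites $\le n-\rho$, and call the other coordinates free. Then $E_n$ and $E_{n+1}$ do not both vanish identically in the free coordinates.}

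Applying $\Delta$ or $\Lambda+1$ to \eqref{solve} gives the sum of the corresponding expressions in $F$, plus terms from $\theta$ and from the lower end of the sum. We call the latter boundary terms. They involve no free coordinates.

\emph{Case (B).} We count the total degree in the free variables $v_{K+1}(m)$. By Lemma \ref{lem:jets}, $\pa^Iv_k$ has degree at most $(k+|I|)/(K+1)$ for $I\ne0$. The integer part of this number is at most $|I|-1$ if $k<K$, and also if $k=K$ and $|I|\ge2$. By the chain rule, $\pa^IF$ has degree at most $|I|-1$ for $|I|=2,3$, while $\pa_1F$ equals $a(\Lambda)\Delta v_{K+1}$ up to terms of degree zero. Also $U$ has degree $0$ and $\pa_1U$ has degree at most $1$.

Let $\ell_m$ be the part of degree one of $h(m)$. It is the part of
\[
\sum_{i=0}^me_i\,\big(a(\Lambda)\Delta^2v_{K+1}\big)(m-i)
\]
containing free variables. Thus $\ell_n\ne0$, and $\ell_{n+1}$ contains a variable absent from $\ell_n$. By \eqref{Q}--\eqref{M}, for $m=n,n+1$ the leading part of $Q(m)$ is $-\ell_m^2$, and $\pa_1Q(m)$ has degree at most $2$. Both $N(m)$ and $M(m)$ then have leading part $\ell_m^3/3$. So the part of degree $8$ of $E_n$ is
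\[
\tfrac19\,\ell_n^2\ell_{n+1}^2\big(\ell_{n+1}^4-\ell_n^4\big)\neq0.
\]

In the remaining two cases we first single out a variable $\zeta_l$ in $Q(l)$, for $l=n,n+1,n+2$.

\emph{The variable $\zeta_l$ in case (A).} Put $\eta=\Delta v_{K+2}$ if $K\ge1$, and $\eta=-v_2$ if $K=0$. By Lemma \ref{lem:jets}, modulo functions of $v_0,\dots,v_{K+1}$,
\[
2\Delta\pa_2F-2(\Lambda+1)\pa_1^2F\equiv2\big(\Delta\mathcal A(\Lambda+1)-(\Lambda+1)\mathcal A\Delta\big)\eta=4[\Lambda,\mathcal A]\eta.
\]
The functions $h$ and $U$ do not involve $v_{K+2}$. So, apart from boundary terms, $Q(l)$ depends on $v_{K+2}$ only through
\[
4\sum_{i=0}^le_i\,\big([\Lambda,\mathcal A]\eta\big)(l-i).
\]
Let $\zeta_l$ be the variable $v_{K+2}(m)$ with largest $m$ in this expression. It occurs only in the summand $i=0$. Its coefficient is a nonzero function of free variables only, because $\rho>r+2$. Hence $Q(l)$ has degree exactly one in $\zeta_l$.

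\emph{The variable $\zeta_l$ in case (C).} Equations \eqref{first} and \eqref{solve} give
\begin{align}
Q(l)={}&2\sum_{i=0}^lc_iX(l-i)^2-\Big(\sum_{i=0}^lc_iX(l-i)+\lambda_l\Big)^2+\nu_l\nonumber\\
&+4\Big(U(l)+U(l+1)-\sum_{i=0}^lc_i\,u(l-i)u(l-i+1)\Big),\label{QC}\\
U(l)={}&\mu_l\prod_{i=0}^lu(l-i)^{c_i},\nonumber
\end{align}
where $\lambda_l$, $\nu_l$ and $\mu_l\neq0$ come from boundary terms and constants. The functions $X(m)$ and $\log u(m)$ with $m\ge n-\rho$ are independent affine functions of the free coordinates. Let $\zeta_l=v_1(l+1)$, which enters \eqref{QC} only through $X(l)$. Then
\[
\frac{\pa Q(l)}{\pa\zeta_l}=-2c_0\Big(2X(l)-\sum_{i=0}^lc_iX(l-i)-\lambda_l\Big).
\]
This is not identically zero, since $c_0+\dots+c_\rho\Lambda^{-\rho}\neq2$. Hence $Q(l)$ has degree one or two in $\zeta_l$.

\emph{Conclusion in cases (A) and (C).} In both cases $\zeta_l=v_k(l+s)$ for fixed $k\ge1$ and $s$. Apart from boundary terms, $Q(l)$ contains no $v_{k'}$ with $k'>k$ and no $v_k(m)$ with $m>l+s$. By Lemma \ref{lem:jets}, the coefficient of $v_{k+1}(l+s+1)$ in $\pa_1Q(l)$ is therefore $\pa Q(l)/\pa\zeta_l\ne0$. By \eqref{M}, at least one of $M(n+1)$ and $N(n+1)$ is nonzero.

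Suppose that $E_n$ and $E_{n+1}$ vanish identically. Accordingly, one of the identities
\begin{align*}
Q(n)Q(n+1)&=\Big(\frac{N(n)Q(n+1)}{M(n+1)}\Big)^2,\\
Q(n+1)Q(n+2)&=\Big(\frac{M(n+2)Q(n+1)}{N(n+1)}\Big)^2
\end{align*}
holds. So for $l=n+1$ or $l=n+2$, the product $Q(l-1)Q(l)$ is the square of a rational function of $\zeta_l$, over the field of meromorphic functions of the other free coordinates. The factor $Q(l-1)$ is nonzero and independent of $\zeta_l$. Hence every root of the polynomial $Q(l)$ in $\zeta_l$ has even multiplicity. In case (A) this is impossible, since the degree is one.

In case (C) the degree must be two and the discriminant must vanish. The coefficients of $\zeta_l^2$ and $\zeta_l$ in \eqref{QC} do not involve $u$. So $Q(l)$ is independent of $u(l+1)$. This variable occurs only in $4U(l+1)-4c_0u(l)u(l+1)$. Differentiating with respect to $\log u(l+1)$ and dividing by $4c_0$, we obtain
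\[
U(l+1)=u(l)u(l+1).
\]
Thus $c_0=c_1=1$ and $c_2=\dots=c_\rho=0$, contrary to the choice of $\rho$. This completes Step 2.

\smallskip
\noindent{\bf Step 3: counting dimensions.}
Let $L=7d+2$, and choose $n_1>\rho+r+1$ and $n_{j+1}=n_j+\rho+r+4$. We need \eqref{solve} only for $n\le n_L+4$. Write $D=D_0\times\dots\times D_L$, where $D_0$ carries the sites $\le n_1-\rho$ and $D_j$ carries the sites in $(n_j-\rho,\,n_{j+1}-\rho]$. Let
\[
Z_j\subset\C^{7d+1}\times D_0\times\dots\times D_j
\]
be the analytic set defined by $E_{n_i}=E_{n_i+1}=0$ for $1\le i\le j$. By Step 2, every fibre of the projection $Z_j\to Z_{j-1}$ is a proper analytic subset of $D_j$. Hence $\dim Z_j\le\dim Z_{j-1}+\dim D_j-1$, and
\[
\dim Z_L\le7d+1+\dim D-L<\dim D.
\]
The projection of $Z_L$ to $D$ therefore has measure zero. By Step 1, countably many such projections cover the data of all tau functions admitting the relation.
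\end{proof}

\begin{corollary}\label{cor:only}
Let $\Phi$ be a nonconstant local function. Suppose that, for a set of large BKP tau functions that is not null, $\Phi(n)$ is the restriction to $y=-x$ of a regular Toda tau function. Then
\[
\Phi(n)={\rm const}\cdot\tau_{n+i}\tau_{n+i-1}\qquad\text{or}\qquad\Phi(n)={\rm const}\cdot\tau_{n+i}^2
\]
for some $i\in\Z$.
\end{corollary}
\begin{proof}
The data for which a numerator or denominator of some $\Phi(n)$ vanishes at $\bt=0$ form a null set. Discard them and apply Theorem \ref{thm:class} with $b=1$.
\end{proof}

\begin{corollary}\label{cor:four}
For almost every large BKP tau function, no Toda tau function satisfies \eqref{four} with a nonzero constant.
\end{corollary}
\begin{proof}
Such a $T$ would be regular. Take $b=1+\Lambda^{-1}$ and $\Phi(n)=\tau_n^4$. The form \eqref{form} would require $4=(1+\Lambda^{-1})\Lambda^i(1+\Lambda^{-\epsilon})$, which fails at $\Lambda=-1$.
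\end{proof}

\begin{remark}
The derivation of \eqref{four} in \cite{GWRC} applies the first anti--Miura transformation to the image of the second Miura transformation, and treats the result as a large BKP solution. Corollary \ref{cor:four} shows that this is possible only for special $\tau$. Such $\tau$ do exist, for example the $n$-independent solution used in Lemma \ref{lem:free}.
\end{remark}

\section{Conclusion and discussion}\label{sec:concl}

The relations $T_n(\bt,-\bt)=\tau_n\tau_{n-1}$ and $T_n(\bt,-\bt)=\tau_n^2$ are the leading terms of the series \eqref{series}. These series attach an mToda pair at all times to every large BKP tau function, including those with vanishing components, where the Lax operators of \cite{GWRC} are not defined. Conversely, every relation \eqref{rel} with nonconstant $\Phi$ that holds on more than a null set of solutions follows from a shift of one of these two.

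Both restrictions in the definition of a local function are needed. If Miwa shifts are allowed, Corollary \ref{cor:miwa} gives further relations, because a time translate of a Toda tau function is again a Toda tau function. If explicit dependence on $n$ is allowed, rescaling the even and odd parts of $\tau$ separately gives $T_n(\bt,-\bt)=C_n\tau_n^2$ with $C_{n+2}=C_n$. We have not classified relations in these wider classes. It would be interesting to know whether all of them come from \eqref{series} and the symmetries of the two hierarchies.

\end{document}
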